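\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Schwarz lemmas for pseudo-Hermitian manifolds\\ without auxiliary curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the sharp Schwarz lemma for transversally holomorphic maps between
Sasakian manifolds, assuming only that the source is complete and that the two
pseudo-Hermitian sectional curvatures have the usual one-sided bounds. The same
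proof removes the bisectional curvature hypothesis from Ni's Schwarz lemma for
complete K\"ahler manifolds. For a source with torsion, a volume growth
condition replaces all auxiliary bounds on curvature and torsion. We also find
the optimal constant for \emph{CR} maps of bounded dilatation, remove the
dilatation hypothesis in equal dimensions, and exhibit a \emph{CR} Kobayashi
hyperbolic manifold.
\end{abstract}

\section*{Introduction}

The Schwarz--Pick lemma was extended to complete K\"ahler manifolds by Yau
\cite{Ya}, under a lower bound for the Ricci curvature of the source. Its
closest analogue in higher dimensions compares holomorphic sectional
curvatures: if these are at least $-k_1$ on the source and at most $-k_2<0$ on
the target, a holomorphic map should expand the metric by a factor of at most
$k_1/k_2$. Chen, Cheng and Lu \cite{CCL} and Royden \cite{Ro} proved this under
further assumptions on a noncompact source, such as a lower bound for its
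Riemannian sectional curvature. Ni \cite[Theorem 1.4]{Ni} assumed instead that
its bisectional curvature is bounded below. Such auxiliary hypotheses, which do
not enter the constant, are still present in the recent papers \cite{CLN,PSR}.

Dong, Ren and Yu \cite{DRY} carried this theory over to pseudo-Hermitian
manifolds; related classes of maps are treated in \cite{CDRY,HY,HL}. For a
transversally holomorphic map into a Sasakian manifold they obtained
\begin{equation*}
f^*G_{\wt\theta}\le\frac{k_1}{k_2}\,G_\theta \tag{$*$}
\end{equation*}
from the corresponding bounds on the pseudo-Hermitian sectional curvatures,
provided that the source has horizontal sectional curvature bounded below and
torsion bounded in $C^1$ \cite[Theorem 4.7]{DRY}. For \emph{CR} maps they proved
an estimate that requires, in addition to curvature and torsion bounds, bounded
generalized dilatation \cite[Theorems 3.6 and 3.9]{DRY}.

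The main result of this paper (Theorem \ref{main}) is that $(*)$ holds on every
complete Sasakian manifold with no auxiliary hypothesis. The same is true on
every complete K\"ahler manifold, for K\"ahler targets (Theorem \ref{kahler}).
For a source with arbitrary torsion we prove $(*)$ if the map has full
horizontal rank at one point, or if the balls of radius $r$ have volume at most
$e^{Cr^2}$. The latter condition follows from the hypotheses of \cite{DRY}. We
do not know whether it can be dropped for maps of lower rank from non-Sasakian
manifolds of dimension at least five. For \emph{CR} maps, under the same growth
condition, we obtain the optimal constant and show that the dilatation
hypothesis is needed exactly when the codimension is positive (Theorem \ref{CR}
and Example \ref{sharp}).

The auxiliary hypotheses serve in earlier proofs to bound the complex Hessian of
the distance in the direction of greatest stretch of the map. We avoid this by
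integrating. Let $\omega$ be the fundamental form of the source, $\omega_f$ the
pullback of that of the target, and $\lambda$ the largest eigenvalue of
$\omega_f$. A suitable power of $\omega-\lambda^{-1}\omega_f$ selects the
directions of greatest stretch, and its exterior derivative has a favourable
sign. This reduces $(*)$ to a bound on volume growth, and such a bound follows
from the holomorphic sectional curvature alone.

A sharp volume bound under positive holomorphic sectional curvature is due to
Datar and Seshadri \cite{DS}. For balls in closed K\"ahler manifolds, a sharp
bound is obtained in \cite{VK} by using the Monge--Amp\`ere equation to exploit
a Hessian estimate on one complex line, which is also the mechanism of our
Theorem \ref{bishop}. That paper has a remark on the complete noncompact case
which we have not been able to consult. We therefore claim no priority for
Theorem \ref{bishop}, and we prove it in full. We also use ideas from Demailly's
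mass concentration \cite{De}, Berman's approximation of envelopes \cite{Be},
Liu's three circle theorem \cite{Li}, Hochard's conformal modification near a
boundary \cite{Ho}, and the a priori estimates of Pigola, Rigoli and Setti
\cite{PRS}. Maximum principles on pseudo-Hermitian manifolds are studied in
\cite{DY}.

\section{Pseudo-Hermitian geometry}

We keep the notation of \cite{DRY}, whose statements and formulas are cited by
their numbers in the arXiv version. Manifolds are connected and maps are smooth.

Let $(M^{2m+1},H,J,\theta)$ be a pseudo-Hermitian manifold with Reeb field
$\xi$, Levi form $L_\theta$ and Tanaka--Webster connection $\nabla$. Extend $J$
and $L_\theta$ by zero on $\xi$, and call the extended form $G_\theta$.
Distances, balls $B_p(r)$, volume and completeness refer to the Webster metric
$g_\theta=G_\theta+\theta^2$ unless stated otherwise. If $\{\eta_j\}$ is a
unitary frame of $T_{1,0}M$ with coframe $\{\theta^j\}$, then
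\begin{equation}\label{structure}
\begin{gathered}
d\theta=2\I\sum\theta^j\wedge\theta^{\bar j},\qquad
d\theta^i=-\sum\theta^i_j\wedge\theta^j
 +\sum A^i_{\bar j}\,\theta\wedge\theta^{\bar j},\\
d\theta^i_j+\sum\theta^i_k\wedge\theta^k_j
 =\sum R_{j\bar ik\bar l}\,\theta^k\wedge\theta^{\bar l}
 +(\text{terms linear in $A$ and $\nabla A$}).
\end{gathered}
\end{equation}
Here $A$ is the pseudo-Hermitian torsion, and $M$ is \emph{Sasakian} if $A=0$.
The tensor $R_{i\bar jk\bar l}$ has the K\"ahler symmetries. The
\emph{pseudo-Hermitian sectional curvature} in the direction $\eta_1$ is
$R_{1\bar11\bar1}$. The pseudo-Hermitian scalar curvature
$R=\sum R_{j\bar jk\bar k}$ is $\frac12m(m+1)$ times its average over the unit
sphere. The sub-Laplacian is $\triangle_bu=\sum(u_{j\bar j}+u_{\bar jj})$; it is
the divergence of the horizontal gradient.

Put $\omega=\frac12d\theta$ and $d^cu=-du\circ J$. We normalize wedge products
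so that $\omega(X,JX)=|X|^2$ for $X\in H$. The torsion of $\nabla$ on two
horizontal vectors is a multiple of $\xi$, and therefore
\begin{equation}\label{ddc}
dd^cu(X,JX)=\nabla^2u(X,X)+\nabla^2u(JX,JX),\qquad X\in H.
\end{equation}
The same formula holds on a K\"ahler manifold.

We say that a complete Riemannian manifold satisfies (V) if
\begin{equation*}
\liminf_{r\to\infty}\frac{\log\Vol B_p(r)}{r^2}<\infty. \tag{V}
\end{equation*}

\begin{remark}\label{old}
Suppose that $M$ is complete and $\|A\|_{C^1}<\infty$. By \eqref{structure} and
\cite[(4.6)]{DRY}, the Riemann tensor of $g_\theta$ differs by a bounded tensor
from the one defined by $R_{i\bar jk\bar l}$. Hence a lower bound for the
pseudo-Hermitian Ricci curvature, or for the horizontal sectional curvature,
bounds the Riemannian Ricci curvature from below. Bishop's theorem then gives
(V). Thus (V) holds in each of the theorems of \cite{DRY} quoted above.
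\end{remark}

\section{Bochner formulas for \emph{CR} maps and transversally holomorphic maps}

Let $(N^{2n+1},\wt H,\wt J,\wt\theta)$ be a second pseudo-Hermitian manifold,
whose data carry a tilde. We consider maps $f:M\to N$ for which
$df_{H,\wt H}=\pi_{\wt H}\circ df|_H$ is complex linear, so that
$f^*\wt\theta^\alpha=f^\alpha_0\theta+\sum f^\alpha_j\theta^j$. Such a map is
\emph{CR} if $df(H)\subset\wt H$, and \emph{transversally holomorphic} if
$f_0^\alpha=0$. Write $f_j=\sum f^\alpha_j\wt\eta_\alpha$ and
$f_0=\sum f^\alpha_0\wt\eta_\alpha$. Further subscripts denote covariant
derivatives, and $\langle\cdot,\cdot\rangle$ is the Hermitian product.

Suppose first that $f$ is \emph{CR}, and write $f^*\wt\theta=u\theta$. By
\cite[(2.11), (2.22)--(2.24) and Lemma 2.3]{DRY},
\begin{gather}
\langle f_j,f_k\rangle=u\delta_{jk},\qquad
u_j=2\I\langle f_j,f_0\rangle,\qquad
f_{j\bar k}=2\I\,\delta_{jk}f_0,\label{cr1}\\
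(m+1)\triangle_bu=\sum|f_{jk}|^2-4m(m+1)|f_0|^2+uR
 -\sum\wt R(f_j,\bar f_j,f_k,\bar f_k).\label{cr2}
\end{gather}
In particular $f^*_{H,\wt H}L_{\wt\theta}=uL_\theta$. Where $u>0$, denote the
last sum in \eqref{cr2} by $u^2\wt S$, and let $f_0^\perp$ be the component of
$f_0$ orthogonal to $f_1,\dots,f_m$.

\begin{lemma}\label{yamabe}
On $\{u>0\}$ the function $y=u^{m/2}$ satisfies
\[
\frac{2(m+1)}m\,\frac{\triangle_by}y\ \ge\
R-u\wt S-4m(m+1)\frac{|f_0^\perp|^2}u .
\]
If $n=m$, then $f_0^\perp=0$ and equality holds.
\end{lemma}

\begin{proof}
Differentiating the first identity of \eqref{cr1} and using the other two gives
$\langle f_{jk},f_i\rangle=u_k\delta_{ij}+u_j\delta_{ik}$. With
$|\partial u|^2=\sum|u_j|^2$ we obtain
\[
\sum|f_{jk}|^2\ge2(m+1)\frac{|\partial u|^2}u,\qquad
|f_0|^2=\frac{|\partial u|^2}{4u}+|f_0^\perp|^2,
\]
and the first relation is an equality if $n=m$. Insert these in \eqref{cr2} and
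use $\triangle_by=\frac{my}{2u}\big(\triangle_bu+(m-2)|\partial u|^2/u\big)$.
The gradient terms cancel.
\end{proof}

For $n=m$ this is the \emph{CR} Yamabe equation \cite{JL}.

For the rest of this section, $f$ is transversally holomorphic and $N$ is
Sasakian. Then \cite[(2.11) and (2.14)]{DRY} reduce to
\begin{gather}
f_{j\bar k}=f_{j0}=0,\qquad \sum_kA^k_{\bar j}f_k=0,\label{th1}\\
\langle f_{jk\bar l},f_h\rangle
=\sum_iR_{j\bar ik\bar l}\langle f_i,f_h\rangle
 -\wt R(f_j,\bar f_h,f_k,\bar f_l).\label{th2}
\end{gather}
Let $\lambda=\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of
$h_{i\bar j}=\langle f_i,f_j\rangle$. The next lemma is a form of the
computation in \cite{CCL} and \cite[Section 4]{DRY}.

\begin{lemma}\label{eigen}
Suppose that the pseudo-Hermitian sectional curvature is at least $-k_1$ on $M$
and at most $-k_2$ on $N$. If $\lambda$ is smooth near $x$, and $X\in H_x$ is a
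unit eigenvector of $f^*G_{\wt\theta}$ for $\lambda(x)$, then
\[
dd^c\lambda(X,JX)\ge2\lambda(k_2\lambda-k_1).
\]
\end{lemma}

\begin{proof}
Let $\eta_1=(X-\I JX)/\sqrt2$. Transport $\eta_1$ in parallel along the
$\nabla$-geodesics with initial velocities $X$ and $JX$. Along each of them
$\lambda\ge h_{1\bar1}$, with equality at $x$. By \eqref{ddc}, \eqref{th1} and
\eqref{th2},
\begin{align*}
dd^c\lambda(X,JX)&\ge h_{1\bar1,1\bar1}+h_{1\bar1,\bar11}
=2|f_{11}|^2+2\operatorname{Re}\langle f_{11\bar1},f_1\rangle\\
&\ge2\lambda R_{1\bar11\bar1}-2\wt R(f_1,\bar f_1,f_1,\bar f_1).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{rank}
If $df_{H,\wt H}$ is injective at one point, then $M$ is Sasakian.
\end{lemma}

\begin{proof}
Regard $F=f_1\wedge\dots\wedge f_m$ as a section of
$\Lambda^m(T_{1,0}M)^*\otimes f^*\Lambda^mT_{1,0}N$. By \eqref{th1}, the
derivatives $F_{\bar j}$ and $F_0$ vanish identically. Hence
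\[
\sum(F_{j\bar j}+F_{\bar jj})+F_{00}=\sum(F_{j\bar j}-F_{\bar jj}),
\]
and by the Ricci identity the right side is locally $O(|F|)$. The left side has
the principal symbol of the Laplacian of $g_\theta$. Aronszajn's unique
continuation theorem \cite{Ar} shows that $F$, which is not identically zero,
cannot vanish on an open set. By \eqref{th1}, $A=0$ on the dense set
$\{F\ne0\}$.
\end{proof}

\section{Volume comparison and a maximum principle}

For a Hermitian form $\alpha$ on a complex manifold, write
$\alpha_\psi=\alpha+dd^c\psi$. We need the following existence theorem.

\begin{theorem}[Guan--Li {\cite[Theorem 1.1]{GL}}]\label{GL}
Let $(\overline\Omega,\alpha)$ be a compact Hermitian manifold of dimension
$n\ge2$ with smooth boundary, and let
$F\in C^\infty(\overline\Omega\times\mathbb R)$ be positive. Suppose that
$\underline\psi\in C^\infty(\overline\Omega)$ satisfies
$\alpha_{\underline\psi}>0$ and
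$\alpha_{\underline\psi}^n\ge F(\cdot,\underline\psi)\alpha^n$. Then there is
$\psi\in C^\infty(\overline\Omega)$ with $\alpha_\psi>0$,
$\alpha_\psi^n=F(\cdot,\psi)\alpha^n$, and $\psi=\underline\psi$ on
$\partial\Omega$.
\end{theorem}

The next proposition replaces the conservation of Monge--Amp\`ere mass on a
closed manifold. It involves no curvature assumption.

\begin{proposition}\label{mass}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n\ge2$. Let
$K\subset X$ be compact, let $\phi\le0$ be a nonzero smooth function supported
in $K$, and let $\beta,\delta>0$. There is a smooth function $\psi\le0$ on a
neighbourhood of $K$ such that $\omega_\psi>0$,
$\omega_\psi^n=e^{\beta(\psi-\phi)}\omega^n$, and
\begin{equation}\label{massineq}
\int_K(1-e^{\beta\psi})^2\,\omega^n
\le(1+\delta)\int_{\{\phi<0\}}e^{\beta(\psi-\phi)}\omega^n .
\end{equation}
\end{proposition}

\begin{proof}
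Put $L=\max|\phi|$ and fix $\varepsilon\in(0,1)$. Constants $C$ will depend only
on $n$, $L$ and $\beta$.

\emph{Step 1: a Dirichlet problem.} Suppose that $X$ is noncompact. By
completeness there is $\zeta\in C_c^\infty(X)$ with $0\le\zeta\le1$, $\zeta=1$
near $K$, and $|d\zeta|\le\varepsilon/2$. Choose a relatively compact smooth
domain $\Omega\supset\operatorname{supp}\zeta$. Choose
$\underline\psi\in C^\infty(\overline\Omega)$ that is negative in $\Omega$,
equals $-L$ near $\operatorname{supp}\zeta$, and satisfies $\underline\psi=0$
and $\triangle\underline\psi>0$ on $\partial\Omega$. (Near the boundary one may
take $-d+cd^2$, where $d$ is the distance to $\partial\Omega$ and $c$ is large.)
For $\tau\in(0,1)$ set
\[
\alpha=\varrho^{-2}\omega,\qquad\varrho=\tau+(1-\tau)\zeta .
\]
Then $\alpha=\omega$ near $K$, and for every $\tau$
\begin{equation}\label{lee}
d\alpha=\vartheta\wedge\alpha,\qquad\vartheta=-2\,d\log\varrho,\qquad
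|\vartheta|_\alpha=2|d\varrho|_\omega\le\varepsilon .
\end{equation}
Near $\operatorname{supp}\zeta$ we have $\alpha_{\underline\psi}=\alpha$ and
$\underline\psi\le\phi$. Off $\operatorname{supp}\zeta$ we have $\phi=0$ and
\[
\alpha_{\underline\psi}^n/\alpha^n=1+\tau^2\triangle\underline\psi+O(\tau^4).
\]
For small $\tau$ this is at least $e^{\beta\underline\psi}$: near
$\partial\Omega$ because $\triangle\underline\psi>0$, and elsewhere because
$\underline\psi$ is bounded away from zero. Also $\alpha_{\underline\psi}>0$ for
small $\tau$. Theorem \ref{GL} now gives a smooth solution of
\begin{equation}\label{MA}
\alpha_\psi>0,\qquad\alpha_\psi^n=e^{\beta(\psi-\phi)}\alpha^n,\qquad
\psi|_{\partial\Omega}=0 .
\end{equation}
If $X$ is compact, take $\Omega=X$, $\alpha=\omega$ and $\vartheta=0$; then
\eqref{MA} is solvable by the Aubin--Yau theorem \cite{Ya2}. In both cases
$\psi\le\phi$ at an interior maximum of $\psi$, and $\psi\ge\phi$ at an interior
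minimum. Hence $t=-\psi$ takes values in $[0,L]$.

\emph{Step 2: integration by parts.} For $0\le j\le n-1$ let
$S_j=\alpha_\psi^j\wedge\alpha^{n-1-j}$, and put $T=\sum S_j$. By \eqref{lee},
\[
dS_j=\vartheta\wedge S_j',\qquad 0\le S_j'=jS_{j-1}+(n-1-j)S_j\le nT .
\]
Define
\[
E=\int_\Omega dt\wedge d^ct\wedge T,\qquad
Q=\int_\Omega t^2\alpha\wedge T,\qquad Q_0=\int_\Omega t^2\alpha^n .
\]
Let $\chi$ be smooth with $|\chi(t)|\le Ct$. Since $t=0$ on $\partial\Omega$,
Stokes' formula gives
\[
\int_\Omega\chi(t)\,dd^c\psi\wedge S_j
=\int_\Omega\chi'(t)\,dt\wedge d^ct\wedge S_j
+\int_\Omega\chi(t)\,\vartheta\wedge d^ct\wedge S_j' .
\]
By the Cauchy--Schwarz inequality for the positive form $S_j'$, the last
integral is at most $C\varepsilon\sqrt{EQ}$ in absolute value.

Take first $\chi=t^2$. For $j\le n-2$ we have
$dd^c\psi\wedge S_j=\alpha\wedge(S_{j+1}-S_j)$. Induction on $j$ gives
$Q\le nQ_0+CE+C\sqrt{EQ}$, and hence $Q\le C(Q_0+E)$.

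Take next $\chi=1-e^{-\beta t}$ and sum over $j$. We have
$dd^c\psi\wedge T=\alpha_\psi^n-\alpha^n$, $\chi'\ge\beta e^{-\beta L}$ and
$t\le C\chi$. Thus, for small $\varepsilon$,
\[
\int_\Omega\chi\,(\alpha_\psi^n-\alpha^n)
\ge\beta e^{-\beta L}E-C\varepsilon(Q_0+E)
\ge-C\varepsilon\int_\Omega\chi^2\alpha^n .
\]
By \eqref{MA},
$\alpha_\psi^n-\alpha^n
=-\chi\,\alpha^n+(1-e^{\beta\phi})e^{\beta(\psi-\phi)}\alpha^n$.
Therefore
\[
(1-C\varepsilon)\int_\Omega\chi^2\alpha^n
\le\int_{\{\phi<0\}}e^{\beta(\psi-\phi)}\omega^n ,
\]
which gives \eqref{massineq} when $\varepsilon$ is small enough.
\end{proof}

\begin{theorem}\label{bishop}
Let $X$ be a complete K\"ahler manifold of dimension $n$ with holomorphic
sectional curvature at least $-4\kappa^2$, where $\kappa>0$. Then for all
$p\in X$ and $r_0>0$,
\[
\Vol B_p(r_0)\le\frac{\pi^n}{n!}
\Big(\frac{\sinh\kappa r_0}\kappa\Big)^{2n}.
\]
\end{theorem}

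\begin{proof}
For $n=1$ this is Bishop's theorem, so let $n\ge2$. Write $r=d(p,\cdot)$,
$s(r)=\kappa^{-1}\sinh\kappa r$ and $j=ss'$; then $j''=4\kappa^2j$. Let
$2\varepsilon$ be smaller than $r_0$ and than the injectivity radius at $p$.
Define a $C^1$ function $\Phi$ on $[0,r_0]$ by
\[
\Phi(r_0)=0,\qquad
\Phi'=\frac{s(r_0)^2-s^2}{2j}\ \text{ on }[\varepsilon,r_0],\qquad
\Phi=c_0+c_1r^2\ \text{ on }[0,\varepsilon].
\]
It is increasing, it is concave on $[\varepsilon,r_0]$, and
\begin{equation}\label{ode}
1+\Phi''+\frac{j'}j\,\Phi'=0\quad\text{on }(\varepsilon,r_0).
\end{equation}
As $\varepsilon\to0$ we have $4c_1\varepsilon^2\to s(r_0)^2$ and
$c_0\to-\infty$. So for small $\varepsilon$ we have $\Phi<c_0+c_1r^2<0$ on
$(\varepsilon,2\varepsilon]$. Let $\phi$ be the product of $c_0+c_1r^2$ with a
cutoff function that equals $1$ on $B_p(\varepsilon)$ and is supported in
$B_p(2\varepsilon)$. Then $\phi=\Phi(r)$ for $r\le\varepsilon$, and
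$\Phi(r)<\phi\le0$ for $\varepsilon<r<r_0$.

Let $\psi$ be given by Proposition \ref{mass}, with $K=\overline{B_p(r_0)}$ and
$\delta=1/\beta$. We claim that
\begin{equation}\label{barrier}
e^{\beta(\psi-\Phi(r))}\le D\ \text{ on }K,\qquad
D=\max_{r\le\varepsilon}\frac{(\omega+c_1dd^cr^2)^n}{\omega^n}\ge1 .
\end{equation}
Let $x$ be a maximum point of $\psi-\Phi(r)$ on $K$. If $r(x)=r_0$, the claim
follows from $\psi\le0$. If $r(x)\le\varepsilon$, then $\psi-c_0-c_1r^2$ has a
local maximum at $x$. There $0<\omega_\psi\le\omega+c_1dd^cr^2$, and the claim
follows from the equation for $\psi$.

It remains to exclude $\varepsilon<r(x)<r_0$. Let $\gamma$ be a minimizing unit
speed geodesic from $p$ to $x$, with final velocity $Y$. For small $a>0$ the
function $r_a=a+d(\gamma(a),\cdot)$ is smooth near $x$ and touches $r$ from
above at $x$. We have $\nabla^2r_a(Y,Y)=0$. The index lemma, applied to the
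field $j(t-a)J\gamma'(t)$, gives $\nabla^2r_a(JY,JY)\le(j'/j)(r(x)-a)$. Since
$\psi-\Phi(r_a)$ has a local maximum at $x$,
\[
\omega_\psi(Y,JY)\le1+\Phi''(r(x))+\Phi'(r(x))\,\frac{j'}j(r(x)-a).
\]
Letting $a\to0$ and using \eqref{ode} contradicts $\omega_\psi>0$. This proves
\eqref{barrier}.

Now let $\beta\to\infty$ in \eqref{massineq}. By \eqref{barrier},
$e^{\beta\psi}\to0$ on $B_p(r_0)$. The integrand on the right is at most $D$,
and it tends to zero where $r>\varepsilon$. Hence
$\Vol B_p(r_0)\le D\Vol B_p(\varepsilon)$. On $B_p(\varepsilon)$ we have
$dd^cr^2=4\omega+O(\varepsilon^2)$, so $D\varepsilon^{2n}\to s(r_0)^{2n}$ as
$\varepsilon\to0$. The theorem follows.
\end{proof}

\begin{corollary}\label{sasaki}
Let $M$ be a complete Sasakian manifold with pseudo-Hermitian sectional
curvature at least $-k_1$, where $k_1\ge0$. Then $\Vol B_p(r)\le Ce^{Cr}$ with
$C=C(m,k_1)$. In particular, $M$ satisfies (V).
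\end{corollary}

\begin{proof}
We use Calabi's ansatz. On $X=M\times\mathbb R$ consider the metric
\[
ds^2+b^2\theta^2+a^2G_\theta,\qquad a=1+e^s,\quad b=aa'=e^s+e^{2s}.
\]
It is complete, because $|ds|=1$ and on each slab $|s|\le s_0$ it is comparable
to the product metric. Take the unitary coframe
$\varphi^0=(ds+\I\,b\theta)/\sqrt2$, $\varphi^j=a\theta^j$. By \eqref{structure}
with $A=0$, the skew-Hermitian matrix of forms
\[
\varphi^0_0=\I\,b'\theta,\qquad
\varphi^j_0=-\overline{\varphi^0_j}=\sqrt2\,\frac{a'}a\varphi^j,\qquad
\varphi^j_k=\theta^j_k+\I\,(a')^2\delta_{jk}\theta
\]
satisfies $d\varphi^B=-\sum\varphi^B_C\wedge\varphi^C$. So $X$ is K\"ahler.
Differentiating again, we find that the only nonzero components of its
curvature, up to symmetry, are
\[
\widehat R_{0\bar00\bar0}=-\frac{b''}b,\qquad
\widehat R_{0\bar0j\bar k}=-\frac{2a''}a\delta_{jk},\qquad
\widehat R_{i\bar jk\bar l}
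=\frac{R_{i\bar jk\bar l}
 -2(a')^2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})}{a^2}.
\]
Here $b''/b\le4$, $a'/a=a''/a\le1$ and $a\ge1$. A unit vector $Z$ of type
$(1,0)$ with $|Z^0|^2=x$ thus has holomorphic sectional curvature at least
\[
-4x^2-8x(1-x)-(4+k_1)(1-x)^2\ge-4-k_1 .
\]
The slice $s=0$ carries the metric $4g_\theta$, so $B_p(r)\times[0,1]$ lies in
the ball of radius $2r+1$ about $(p,0)$. Its volume is at least $\Vol B_p(r)$.
Apply Theorem \ref{bishop}.
\end{proof}

Finally we need a version of the a priori estimates of \cite{PRS} for operators
that may degenerate arbitrarily.

\begin{lemma}\label{max}
Let $M$ be a complete Riemannian manifold satisfying (V). Let $w:M\to[0,1]$ be
measurable, and let $P$ be a measurable field of orthogonal projections of the
tangent spaces. Let $b,c,\sigma>0$, and let $u$ be continuous on $M$ and locally
Lipschitz on $\{u>c\}$. Suppose that
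\begin{equation}\label{weak}
b\int\varphi\,u^{1+\sigma}w\,dV
\le-\int\langle P\nabla\varphi,\nabla u\rangle\,w\,dV
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $\{u>c\}$. Then $u\le c$
almost everywhere on $\{w>0\}$.
\end{lemma}

\begin{proof}
Put $d\mu=w\,dV$, and suppose that the $\mu$-essential supremum $u^*$ of $u$
exceeds $c$. Fix $t\in(c,u^*)$ and let $v=(u-t)_+$. Let $B>0$ be any constant
with $bu^{1+\sigma}\ge Bv^{1+\sigma}$ $\mu$-almost everywhere on $\{u>t\}$.

For large $r$ set $q=r^2$ and $s=\sigma(q-1)\ge2$. Choose a Lipschitz cutoff
$\zeta$ that equals $1$ on $B_p(r/2)$, vanishes outside $B_p(r)$, and has
$|\nabla\zeta|\le2/r$. Put $Z=v^\sigma\zeta^2$. We use
$\varphi=v^{s-1}\zeta^{2q}$ in \eqref{weak} and complete the square in
$|P\nabla v|$:
\[
B\int Z^q\,d\mu\le\frac{q^2}{s-1}\int v^s\zeta^{2q-2}|\nabla\zeta|^2d\mu
\le\frac{4q}{s-1}\int Z^{q-1}d\mu .
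\]
By H\"older's inequality,
$\|Z\|_{L^q(\mu)}\le\frac{4q}{B(s-1)}(\Vol B_p(r))^{1/q}$. Let $r\to\infty$
along a sequence realizing the lower limit $\gamma$ in (V). We obtain
\[
(u^*-t)^\sigma\le\frac{4e^\gamma}{\sigma B}.
\]
The choice $B=b$ shows that $u^*$ is finite. We may then choose
$B=bc^{1+\sigma}(u^*-t)^{-1-\sigma}$, which gives
$\sigma bc^{1+\sigma}\le4e^\gamma(u^*-t)$. This is false for $t$ close to $u^*$.
\end{proof}

\section{Schwarz lemmas for \emph{CR} maps}

As in \cite{DRY}, a map has \emph{generalized dilatation of order $\Lambda$} if
at each point the eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $f^*g_{\wt\theta}$
with respect to $g_\theta$ satisfy $\mu_1\le\Lambda^2\sum_{k\ge2}\mu_k$.

\begin{theorem}\label{CR}
Let $M^{2m+1}$ be a complete pseudo-Hermitian manifold satisfying (V), with
$R\ge-\frac12m(m+1)k_1$ and $k_1\ge0$. Let $N^{2n+1}$ be a pseudo-Hermitian
manifold with pseudo-Hermitian sectional curvature at most $-k_2<0$, and let
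$f:M\to N$ be a \emph{CR} map.
\begin{enumerate}[(1)]
\item If $n=m$, then
$\displaystyle f^*_{H,\wt H}L_{\wt\theta}\le\frac{k_1}{k_2}L_\theta$.
\item If $f$ has generalized dilatation of order $\Lambda$, then
$\displaystyle f^*_{H,\wt H}L_{\wt\theta}
\le\frac{k_1+8m\Lambda^2}{k_2+4}L_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Averaging over the unit sphere in the span of the $f_j$ gives
$\wt S\le-\frac12m(m+1)k_2$. By Lemma \ref{yamabe}, on $\{u>0\}$,
\[
\frac4{m^2}\frac{\triangle_by}y\ge k_2u-k_1-\frac{8|f_0^\perp|^2}u .
\]
In case (1) the last term vanishes. In case (2),
\[
|df(\xi)|^2\le\mu_1\le\frac{\Lambda^2}{1+\Lambda^2}\big(|df(\xi)|^2+2mu\big),
\]
so $u^2+2|f_0|^2=|df(\xi)|^2\le2m\Lambda^2u$. Hence
$8|f_0^\perp|^2/u\le8m\Lambda^2-4u$.

In both cases $\triangle_by\ge b_1y(y^{2/m}-u_0)$, where $b_1>0$ is a constant
and $u_0$ is the asserted bound for $u$. If $c>u_0^{m/2}$, then
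$\triangle_by\ge by^{1+2/m}$ on $\{y>c\}$ for some $b>0$. Lemma \ref{max}, with
$w=1$ and $P=\pi_H$, gives $y\le c$.
\end{proof}

\begin{remark}
By Corollary \ref{sasaki}, the hypotheses on $M$ hold for every complete
Sasakian manifold with pseudo-Hermitian sectional curvature at least $-k_1$. The
curvature of $N$ enters only through $\wt S$, so it would also suffice to bound
its bisectional curvature above by $-\frac{m+1}{2m}k_2$. In our normalization,
Theorems 3.6 and 3.9 of \cite{DRY} both give the constant
$(k_1+8m\Lambda^2)/k_2$. They assume a lower Ricci bound and
$\|A\|_{C^1}<\infty$.
\end{remark}

\begin{example}\label{sharp}
The constants in Theorem \ref{CR} are attained, and (1) fails whenever $n>m$.
Consider the quadric
\[
\mathcal Q_m=\Big\{z\in\mathbb C^{m+1}:|z_0|^2-\sum_{j\ge1}|z_j|^2=1\Big\},
\qquad
\theta_0=\operatorname{Im}\Big(\sum_{j\ge1}\bar z_jdz_j-\bar z_0dz_0\Big).
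\]
It is complete and Sasakian, with pseudo-Hermitian sectional curvature $-4$. The
form $\sum_{j\ge1}|dz_j|^2-|dz_0|^2$ restricts to $G_{\theta_0}-\theta_0^2$. For
$k_1,k_2>0$ give $M=\mathcal Q_m$ the contact form $4\theta_0/k_1$, and give
$N=\mathcal Q_n$ the contact form $4\theta_0/k_2$. If $n=m$, the identity gives
equality in (1). If $n>m$ and $t\ge1$, the map
\[
f(z)=(\sqrt t\,z,\sqrt{t-1},0,\dots,0)
\]
is \emph{CR}, and it multiplies both $\theta_0$ and the above quadratic form by
$t$. Hence
\[
u=\frac{tk_1}{k_2},\qquad
f^*g_{\wt\theta}=u\Big(G_\theta+\frac{(k_2+4)u-k_1}4\,\theta^2\Big).
\]
So $u$ can be arbitrarily large. Given $\Lambda$ with
$2m\Lambda^2\ge\max\{1,k_1/k_2\}$, we can choose $t\ge1$ so that
$u=(k_1+8m\Lambda^2)/(k_2+4)$. Then
$f^*g_{\wt\theta}=u(G_\theta+2m\Lambda^2\theta^2)$. Thus $f$ has generalized
dilatation of order $\Lambda$, and equality holds in (2).
\end{example}

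\begin{example}
The exponent $2$ in (V) cannot be increased in Theorem \ref{CR}. Let
$F(s)=(1+s^2)^{1+\varepsilon/2}$ and $q=F''+(F')^2$. On $M=\mathbb R\times T^2$
let $\varpi,\theta$ be an $s$-dependent invariant coframe of the torus solving
\[
\partial_s\varpi=F'\varpi-q\theta,\qquad\partial_s\theta=2\varpi .
\]
Then $\theta^1=(ds+\I\varpi)/\sqrt2$ defines a complete pseudo-Hermitian
structure. Its connection form is $\theta^1_1=\I(F'\varpi-\frac q2\theta)$, so
$R=q-F''-(F')^2=0$. The volume density is a constant multiple of $e^F$, so
$\log\Vol B_p(r)\le Cr^{2+\varepsilon}$ for large $r$.

Let $y(s)$ satisfy $y(0)=1$ and $y'=e^{-F}\int_0^se^F$. Then $\triangle_by=1$.
Since $y'\sim1/F'$ at infinity, $1\le y\le C$. By Lemma \ref{yamabe}, the form
$y^2\theta$ has curvature $-4y^{-3}\le-4C^{-3}$. The identity from $(M,\theta)$
to $(M,y^2\theta)$ therefore violates (1) with $k_1=0$.
\end{example}

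\section{Schwarz lemmas for transversally holomorphic maps}

\begin{theorem}\label{main}
Let $M^{2m+1}$ be a complete pseudo-Hermitian manifold with pseudo-Hermitian
sectional curvature at least $-k_1$, where $k_1\ge0$. Let $N$ be a Sasakian
manifold with pseudo-Hermitian sectional curvature at most $-k_2<0$, and let
$f:M\to N$ be transversally holomorphic. Assume one of the following:
\begin{enumerate}[(a)]
\item $M$ is Sasakian;
\item $df_{H,\wt H}$ is injective at some point;
\item $M$ satisfies (V).
\end{enumerate}
Then
\[
f^*G_{\wt\theta}\le\frac{k_1}{k_2}\,G_\theta .
\]
If $k_1=0$, the image of $f$ lies in a single Reeb orbit.
\end{theorem}

\begin{proof}
Lemma \ref{rank} shows that (b) implies (a), and Corollary \ref{sasaki} shows
that (a) implies (c). So assume (c). Fix $c>k_1/k_2$, and suppose that
$U=\{\lambda>c\}$ is not empty.

\emph{Step 1: a form adapted to the top eigenspace.} Let $\ell$ be the least
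multiplicity of the eigenvalue $\lambda$ on $U$, and let $U'\subset U$ be the
nonempty set where the multiplicity equals $\ell$. The multiplicity is upper
semicontinuous, so $U'$ is open. On $U'$ the function $\lambda$ is smooth, since
$\ell\lambda$ is the trace of $h$ on a spectral subspace separated from the rest
of the spectrum.

The form
$\omega_f=f^*\wt\omega=\I\sum h_{i\bar j}\theta^i\wedge\theta^{\bar j}$
is closed. On $U$ define
\[
\rho=\omega-\lambda^{-1}\omega_f,\qquad
\Theta=\rho^{m-\ell}\wedge\omega^{\ell-1}.
\]
These forms are locally Lipschitz, and $\rho$ is a nonnegative horizontal
$(1,1)$-form with eigenvalues $1-\lambda_j/\lambda$. Since
$d\rho=\lambda^{-2}d\lambda\wedge\omega_f$, we have almost everywhere
\begin{equation}\label{dTheta}
d\Theta=d\lambda\wedge\Theta',\qquad
\Theta'=(m-\ell)\lambda^{-2}\,
\omega_f\wedge\rho^{m-\ell-1}\wedge\omega^{\ell-1}\ge0,
\end{equation}
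where $\Theta'=0$ if $\ell=m$.

On $U\setminus U'$ the complex rank of $\rho$ is less than $m-\ell$, so
$\Theta=0$ there. At a point of $U'$, let $X_1,JX_1,\dots,X_\ell,JX_\ell$ be an
orthonormal basis of the top eigenspace, and let $P$ be the orthogonal
projection onto this space. Put
\[
w=\prod_{j>\ell}\Big(1-\frac{\lambda_j}\lambda\Big)\in(0,1].
\]
Diagonalizing $\rho$, we find that for every $2$-form $\Xi$
\begin{equation}\label{trace}
\theta\wedge\Xi\wedge\Theta
=(m-\ell)!\,(\ell-1)!\ w\sum_{i=1}^{\ell}\Xi(X_i,JX_i)\,dV .
\end{equation}
Extend $w$ and $P$ by zero outside $U'$.

\emph{Step 2: integration by parts.} In a local unitary frame,
$\lambda=\max_{|z|=1}\sum h_{i\bar j}z^i\bar z^j$ is the maximum of a family of
functions with uniformly bounded second derivatives. Hence $\lambda$ is locally
semiconvex. The coefficients of $d^c\lambda$ are therefore locally bounded, and
those of $dd^c\lambda$ are Radon measures.

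Let $\varphi\ge0$ be Lipschitz with compact support in $U$. Stokes' formula
applies to $\varphi\,\theta\wedge d^c\lambda\wedge\Theta$, as one sees by
mollifying the Lipschitz factor $\varphi\,\theta\wedge\Theta$. The term
$d\theta\wedge d^c\lambda\wedge\Theta$ vanishes, because it has top degree and
its contraction with $\xi$ is zero. With \eqref{dTheta} we obtain
\begin{align*}
\int\varphi\,\theta\wedge dd^c\lambda\wedge\Theta
&=-\int\theta\wedge d\varphi\wedge d^c\lambda\wedge\Theta
-\int\varphi\,\theta\wedge d\lambda\wedge d^c\lambda\wedge\Theta'\\
&\le-\int\theta\wedge d\varphi\wedge d^c\lambda\wedge\Theta .
\end{align*}
The continuous form $\Theta$ vanishes at every point of $U\setminus U'$. So the
measure on the left is concentrated on $U'$, where $\lambda$ is smooth. Formula
\eqref{trace} and Lemma \ref{eigen} now give
\[
2\ell\int\varphi\,\lambda(k_2\lambda-k_1)\,w\,dV
\le-\int\langle P\nabla\varphi,\nabla\lambda\rangle\,w\,dV .
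\]

\emph{Step 3: conclusion.} On $U$ we have
$k_2\lambda-k_1\ge(k_2-k_1/c)\lambda$. Thus $u=\lambda$ satisfies \eqref{weak}
with $\sigma=1$ and $b=2\ell(k_2-k_1/c)>0$. By Lemma \ref{max}, $\lambda\le c$
almost everywhere on $U'$. This is impossible, since $U'$ is a nonempty open
subset of $\{\lambda>c\}$. Hence $\lambda\le k_1/k_2$.

If $k_1=0$, then $df$ takes values in the Reeb direction, and the last assertion
follows.
\end{proof}

The identity map between two rescalings of $\mathcal Q_m$ shows that the
constant is optimal. By Remark \ref{old}, case (c) contains
\cite[Theorem 4.7]{DRY}. It also shows that the horizontal sectional curvature
bound in that theorem can be weakened to a Ricci bound.

When $m=1$, either $f^*G_{\wt\theta}=0$ or (b) holds. So the torsion hypothesis
of \cite[Corollary 4.8]{DRY} can be removed.

\begin{corollary}
If $\dim M=3$, the conclusions of Theorem \ref{main} hold without assuming (a),
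(b) or (c).
\end{corollary}

A K\"ahler manifold need not be the base of a Sasakian circle bundle, but our
proof does not need one.

\begin{theorem}\label{kahler}
Let $(X,g)$ be a complete K\"ahler manifold with holomorphic sectional curvature
at least $-k_1$, where $k_1\ge0$. Let $(Y,\wt g)$ be a K\"ahler manifold with
holomorphic sectional curvature at most $-k_2<0$. Then every holomorphic map
$f:X\to Y$ satisfies
\[
f^*\wt g\le\frac{k_1}{k_2}\,g .
\]
In particular, $f$ is constant if $k_1=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{bishop}, $X$ satisfies (V). A holomorphic map satisfies
$f_{j\bar k}=0$ and \eqref{th2}, so Lemma \ref{eigen} holds. The K\"ahler form
$\omega$ of $X$ and the pullback $\omega_f$ of that of $Y$ are closed. Steps
1--3 of the proof of Theorem \ref{main} now apply, with
$m=\dim_{\mathbb C}X$ and with the factor $\theta$ omitted.
\end{proof}

\begin{remark}
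The Sasakian condition on the source is used only in Corollary \ref{sasaki}.
When $A\ne0$, the almost complex structure defined there is not integrable, and
Proposition \ref{mass} is not available. We have not been able to remove
(a)--(c) for $m\ge2$, even when $\|A\|_{C^1}$ is finite. Also, \eqref{dTheta}
uses $d\omega_f=0$, so Theorem \ref{kahler} does not cover the Hermitian targets
allowed in \cite{CCL}.
\end{remark}

\section{Pseudodistances and hyperbolicity}

Let $D^3(-1)$ be the three-dimensional Sasakian space form of curvature $-1$,
with Carnot--Carath\'eodory distance $\rho_{CC}$. In \cite[Section 5]{DRY}, the
pseudodistance $d^K_N(p,q)$ is defined as the infimum of
$\sum\rho_{CC}(a_i,b_i)$ over finite chains of \emph{CR} maps
$f_i:D^3(-1)\to N$ such that
\[
f_1(a_1)=p,\qquad f_i(b_i)=f_{i+1}(a_{i+1}),\qquad f_k(b_k)=q .
\]
The manifold $N$ is called \emph{CR Kobayashi hyperbolic} if $d_N^K$ is a finite
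distance. That paper leaves open whether any such manifold exists, and proves
hyperbolicity only for chains of bounded dilatation.

\begin{proposition}
Let $N$ be a three-dimensional pseudo-Hermitian manifold with curvature at most
$-k<0$ and Carnot--Carath\'eodory distance $r_{CC}$. Then
$d_N^K\ge\sqrt k\,r_{CC}$. On $D^3(-1)$ one has $d^K=\rho_{CC}$, so $D^3(-1)$ is
\emph{CR} Kobayashi hyperbolic.
\end{proposition}

\begin{proof}
By Corollary \ref{sasaki} and Theorem \ref{CR}(1), a \emph{CR} map
$D^3(-1)\to N$ multiplies the lengths of horizontal curves by at most
$k^{-1/2}$. Summing along a chain gives the inequality. For $N=D^3(-1)$, the
chain consisting of the identity map gives the reverse inequality.
\end{proof}

\begin{thebibliography}{CDRY}

\bibitem[Ar]{Ar} N. Aronszajn, A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
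J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem[Be]{Be} R. Berman, From Monge--Amp\`ere equations to envelopes and
geodesic rays in the zero temperature limit, Math. Z. 291 (2019), 365--394.

\bibitem[CCL]{CCL} Z. Chen, S.-Y. Cheng and Q. Lu, On the Schwarz lemma for
complete K\"ahler manifolds, Sci. Sinica 22 (1979), 1238--1247.

\bibitem[CDRY]{CDRY} T. Chong, Y. Dong, Y. Ren and W. Yu, Schwarz type lemmas
for generalized holomorphic maps between pseudo-Hermitian manifolds and
Hermitian manifolds, arXiv:2002.04505.

\bibitem[CLN]{CLN} H. Chen, K. Liu and X. Nie, Rigidity for Schwarz lemmas on
K\"ahler manifolds, arXiv:2612.14664.

\bibitem[De]{De} J.-P. Demailly, A numerical criterion for very ample line
bundles, J. Differential Geom. 37 (1993), 323--374.

\bibitem[DRY]{DRY} Y. Dong, Y. Ren and W. Yu, Schwarz type lemmas for
pseudo-Hermitian manifolds, arXiv:1909.02936.

\bibitem[DS]{DS} V. Datar and H. Seshadri, Volume comparison and rigidity for
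positive holomorphic sectional curvature, arXiv:2608.15850.

\bibitem[DY]{DY} Y. Dong and W. Yu, Generalized maximum principles and
stochastic completeness for pseudo-Hermitian manifolds, arXiv:2007.05898.

\bibitem[GL]{GL} B. Guan and Q. Li, Complex Monge--Amp\`ere equations and
totally real submanifolds, Adv. Math. 225 (2010), 1185--1223.

\bibitem[HL]{HL} X. Huang and H. Liu, Schwarz lemmas and rigidity of
$\bar\partial_b$-harmonic maps, arXiv:2610.05181.

\bibitem[Ho]{Ho} R. Hochard, Short-time existence of the Ricci flow on complete,
non-collapsed 3-manifolds with Ricci curvature bounded from below,
arXiv:1603.08726.

\bibitem[HY]{HY} X. Huang and W. Yu, A generalization of the Schwarz lemma for
transversally harmonic maps, arXiv:2205.11774.

\bibitem[JL]{JL} D. Jerison and J. M. Lee, The Yamabe problem on CR manifolds,
J. Differential Geom. 25 (1987), 167--197.

\bibitem[Li]{Li} G. Liu, Three-circle theorem and dimension estimate for
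holomorphic functions on K\"ahler manifolds, Duke Math. J. 165 (2016),
2899--2919.

\bibitem[Ni]{Ni} L. Ni, Liouville theorems and a Schwarz lemma for holomorphic
mappings between K\"ahler manifolds, Comm. Pure Appl. Math. 74 (2021),
1100--1126.

\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, Volume growth,
``a priori'' estimates, and geometric applications, Geom. Funct. Anal. 13
(2003), 1302--1328.

\bibitem[PSR]{PSR} X. Pang, Y. Sha and X.-A. Ren, Curvature decay and metric
rigidity on complete noncompact K\"ahler manifolds, arXiv:2612.30166.

\bibitem[Ro]{Ro} H. L. Royden, The Ahlfors--Schwarz lemma in several complex
variables, Comment. Math. Helv. 55 (1980), 547--558.

\bibitem[VK]{VK} Volume comparison and rigidity for K\"ahler balls, preprint,
arXiv:2612.43689.

\bibitem[Ya1]{Ya} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds,
Amer. J. Math. 100 (1978), 197--203.

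\bibitem[Ya2]{Ya2} S.-T. Yau, On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation, I, Comm. Pure Appl. Math. 31
(1978), 339--411.

\end{thebibliography}

\end{document}
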